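\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\St}{\mathsf{St}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\Obj}{\mathsf{Obj}}
\newcommand{\Los}{\mathsf{Los}}
\newcommand{\Susp}{\mathsf{Susp}}
\newcommand{\Active}{\mathsf{Active}}
\newcommand{\Old}{\mathsf{Old}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\G}{\mathcal{G}}
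\newcommand{\HH}{\mathcal{H}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PT}{\textsc{PTime}}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\ET}{\textsc{ExpTime}}
\newcommand{\NET}{\textsc{NExpTime}}

\title{The exact complexity of non-cooperative rational synthesis\\ for concurrent games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of non-cooperative rational synthesis in concurrent games for the classical $\omega$-regular objectives. The problem is in \PS{} for Muller objectives and any number of agents, whether or not the agents observe one another's actions. The best known bound was \ET, even for turn-based parity games. For parity objectives, the problem is \PS-hard as soon as the environment has two agents, and NP-complete when it has one. For reachability, safety, B\"uchi and co-B\"uchi objectives, it is NP-complete for every fixed number $n\ge2$ of environment agents, which corrects a published polynomial-time bound. When the transition table is given by a circuit, the problem is \NET-complete. All these results remain true if the controller must also admit at least one equilibrium.
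\end{abstract}

\section{Introduction}

In reactive synthesis one looks for a controller that meets a specification however its environment behaves. This treats the environment as an enemy. Often it consists instead of several agents with goals of their own, and a controller may rely on their pursuing these goals.

\emph{Rational synthesis} models such an environment by Nash equilibria. In the cooperative version~\cite{FKL10}, one equilibrium has to meet the specification. In the \emph{non-cooperative rational synthesis problem} (NCRSP)~\cite{KPV16}, the controller announces a strategy, and every equilibrium that the other agents can form in response has to meet it. For LTL objectives the complexity is well understood~\cite{KS22}.

Objectives defined directly on the game graph were studied by Condurache, Filiot, Gentilini and Raskin~\cite{CFGR16} in turn-based games. They proved the NCRSP \PS-complete for reachability, safety, B\"uchi and co-B\"uchi objectives, which we call \emph{simple}. They left two gaps. For parity, Rabin, Streett and Muller objectives, the problem was \PS-hard and in \ET. For parity objectives and a fixed number of agents, it was NP-hard, coNP-hard and in \PS. These are still the bounds for parity objectives reported in~\cite{Bri26}.

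Condurache, Oualhadj and Troquard~\cite{COT18} considered concurrent games with visible actions. They state a \PS{} bound for simple objectives and an \ET{} bound for Muller objectives. For a fixed number of agents they state \PT{} and \PS{} bounds respectively.

In this paper we close both gaps, and obtain the classification in Table~\ref{tab}. The \PS{} bound for Muller objectives does not need visible actions. The last column shows that it does need an explicit transition table, unless $\PS=\NET$. The classification also covers the stronger problem proposed in the conclusion of~\cite{COT18}, where at least one equilibrium must exist.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccc|c}
 & \multicolumn{3}{c|}{explicit games} & succinct games\\
 & $n=1$ & fixed $n\ge2$ & $n$ in the input & $n\ge2$, fixed or not\\ \hline
Simple & in \PT & NP-c & \PS-c & \NET-c\\
Parity & NP-c & \PS-c & \PS-c & \NET-c\\
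Rabin, Streett, Muller & \PS-c & \PS-c & \PS-c & \NET-c
\end{tabular}
\caption{Complexity of the NCRSP with $n$ environment agents (``-c'' means complete).}
\label{tab}
\end{table}

The NP-hardness in the first row holds in the exact model of~\cite{COT18}, so the \PT{} bound stated there fails unless $\mathrm{P}=\mathrm{NP}$. Example~\ref{ex} also shows that the characterisation of solutions used in that paper is too restrictive. We therefore rely on none of its results, and our proofs re-establish its \PS{} bounds for explicit games.

In Section~\ref{sec:game} we build a zero-sum game. It combines the \emph{suspects} of Bouyer, Brenguier, Markey and Ummels~\cite{BBMU15} with the idea, from~\cite{CFGR16,COT18}, of recording who has been promised a win and who could have deviated. In Section~\ref{sec:main} we show that it captures the NCRSP. The main point is that the promises need to change only polynomially often along a play. In Section~\ref{sec:comp} we use this to solve the game in polynomial space, and we prove the lower bounds.

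\section{Preliminaries}

\subsection{Concurrent Game Structures}

\begin{definition}
A \emph{game structure} is a tuple $\G=(\St,s_0,\Agt,(\Act_i)_{i\in\Agt},E,\Tab)$. Here $(\St,E)$ is a finite directed graph, possibly with parallel edges, and $s_0\in\St$. The agents are $\Agt=\{0,\dots,n\}$ with $n\ge1$, and $\Env=\{1,\dots,n\}$ is the \emph{environment}. Agent~$i$ has a finite nonempty set $\Act_i(s)$ of actions at state $s$. A \emph{move} at $s$ is a tuple $m\in\prod_{i\in\Env}\Act_i(s)$. For $a\in\Act_0(s)$ and a move $m$, the table gives an edge $\Tab(s,a,m)$ leaving $s$. Every edge occurs in the table.
\end{definition}

We write $E(s,a)$ for the set of edges $\Tab(s,a,m)$ as $m$ varies. A \emph{history} is a finite path from $s_0$, and a \emph{play} is an infinite one. A \emph{strategy} $\sigma_i$ maps each history ending in $s$ to an action in $\Act_i(s)$. A \emph{profile} is a tuple $\sigma=(\sigma_i)_{i\in\Env}$, that is, a map from histories to moves. Together, $\sigma_0$ and $\sigma$ determine a play, their \emph{outcome}. A history or play is \emph{compatible} with $\sigma_0$ if some profile produces it together with $\sigma_0$.

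Thus agents observe edges. Actions are \emph{visible} if $\Tab$ is injective, as in~\cite{COT18}. They are \emph{hidden} if there are no parallel edges, as in~\cite{BBMU15}. Intermediate cases are allowed. A structure is \emph{turn-based} if at each state at most one agent has several actions.

In an \emph{explicit} game, all entries of the table are listed in the input. In a \emph{succinct} game, actions are visible, each action set consists of all bit strings of some length, and a Boolean circuit computes the target of $\Tab(s,a,m)$. States are listed in both cases.

\subsection{Objectives and Solution Concepts}

Each agent $i$ has an objective $\Obj_i$, a set of plays, and \emph{wins} the plays in it. We write $\Los(\rho)$ for the set of agents of $\Env$ who lose $\rho$, and $\inf(\rho)$ for the set of states that $\rho$ visits infinitely often. We consider the following objectives, where $T,T_j,T'_j\subseteq\St$.
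\begin{itemize}
\item \emph{Reachability} and \emph{safety}: $\rho$ visits $T$, respectively stays in $T$.
\item \emph{B\"uchi} and \emph{co-B\"uchi}: $\inf(\rho)$ meets $T$, respectively avoids $T$.
\item \emph{Parity}: the least value on $\inf(\rho)$ of a priority function $\St\to\mathbb N$ is even.
\item \emph{Rabin}: for some $j$, $\inf(\rho)$ meets $T_j$ and avoids $T'_j$. \emph{Streett} objectives are the complements of these.
\item \emph{Muller}: $\inf(\rho)$ satisfies a given Boolean formula over $\St$.
\end{itemize}
For a history or play $h$, let $V(h)$ be the set of agents whose reachability objective has been met, or whose safety objective has been violated, along $h$. The winners of a play $\rho$ can be computed in polynomial time from $V(\rho)$ and $\inf(\rho)$. Our \PS{} bound uses only this, so different agents may have objectives of different kinds.

\begin{definition}
A profile $\sigma$ is a \emph{$0$-fixed Nash equilibrium} ($0$-NE) for $\sigma_0$ if no agent of $\Env$ who loses the outcome of $(\sigma_0,\sigma)$ can win by changing only her own strategy.
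\end{definition}

We use the following facts on turn-based zero-sum games~\cite{Mar75,Zie98,GTW02}. Games with Borel objectives are determined. A player with a Rabin objective, in particular a parity objective, has a positional strategy that wins from her whole winning region, and such a strategy can be checked in polynomial time. Parity games with boundedly many priorities are in \PT. Finally, a Muller condition on $\kappa$ colours is recognised by a deterministic parity automaton, the \emph{latest appearance record} (LAR), with $\kappa\cdot\kappa!$ states and $O(\kappa)$ priorities. Only the priorities of this automaton depend on the condition.

\subsection{Rational synthesis}

\begin{problem}[NCRSP]\label{pb1}
Does Agent~$0$ have a strategy $\sigma_0$ such that she wins the outcome of every $0$-NE for $\sigma_0$?
\end{problem}

Concurrent games need not have equilibria, so a strategy may solve Problem~\ref{pb1} vacuously. The next problem excludes this.

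\begin{problem}\label{pb2}
Does Problem~\ref{pb1} have a solution $\sigma_0$ for which a $0$-NE exists?
\end{problem}

The two problems coincide on turn-based games. Indeed, fixing $\sigma_0$ leaves a turn-based game on a tree with Borel objectives, and such games have Nash equilibria~\cite{GU08}.

In examples and reductions, $T_I$ is a sink state such that a play ending there is won exactly by the agents in $I$.

\begin{example}\label{ex}
At $s_0$, Agent~1 chooses between $T_\emptyset$ and a state $t$. At $t$, Agents~1 and~2 each choose a bit. The play goes to $T_{\{0,1,2\}}$ if the bits agree, and to $T_{\{0\}}$ otherwise. Agent~0 has only one strategy, and it solves both problems. Going to $t$ with equal bits is a $0$-NE. A profile leading to $T_\emptyset$ is not, since Agent~1 can go to $t$ and play the bit that the strategy of Agent~2 prescribes.

However, Agent~1 has no strategy that wins against \emph{all} strategies of Agent~2. So the play to $T_\emptyset$ has no ``good deviation'' in the sense of~\cite{COT18}, contrary to the characterisation of solutions given there. A deviation must be allowed to depend on the simultaneous actions of the others at every step.
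\end{example}

\section{Solution for Problems~\ref{pb1} and~\ref{pb2}}\label{sec:game}

\subsection{Suspects}

Following~\cite{BBMU15}, the \emph{suspects} for an edge $e$ are the agents who can produce it on their own when the move $m$ is prescribed:
\[
\Susp(s,a,m,e)=\{i\in\Env\mid \Tab(s,a,m[i\mapsto b])=e\text{ for some }b\in\Act_i(s)\}.
\]
If $e=\Tab(s,a,m)$, this set is $\Env$. Otherwise it is contained in $\Active(s)=\{i\in\Env\mid |\Act_i(s)|\ge2\}$, and it has at most one element if actions are visible. Define
\[
\Fam=\begin{cases}
\{P\subseteq\Env\mid |P|\le1\}&\text{if actions are visible,}\\
\{P\mid P\subseteq\Active(s)\text{ for some }s\in\St\}&\text{otherwise.}
\end{cases}
\]
The family $\Fam$ is closed under subsets. It has polynomial size, because an explicit table has at least $2^{|\Active(s)|}$ entries for the state $s$.

\subsection{Construction of a two-player game}

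The turn-based zero-sum game $\HH$ is played by Eve and Adam. A round starts in a \emph{position} $(s,\lambda)$, where $s\in\St$ and the \emph{label} is
\[
\lambda=(W,D,V,c),\qquad W,D\subseteq\Fam,\quad V\subseteq\Agt,\quad 0\le c\le2|\Fam|.
\]
The initial position is $(s_0,(\emptyset,\emptyset,V(s_0),0))$.

A set $P\in W$ is a promise by Eve: whichever profile is used from now on, some member of $P$ can win by deviating. A set $Q\in D$ records that no equilibrium in which all of $Q$ lose can produce the current history. The counter $c$ counts the changes of $W$.

At $(s,\lambda)$, Eve chooses an action $a\in\Act_0(s)$ and a family $W_e\subseteq\Fam$ for \emph{every} edge $e\in E(s,a)$. Given this choice, a set $Q$ \emph{blocks} a move $m$ if
\[
P\subseteq Q\cap\Susp(s,a,m,e)\quad\text{for some }e\in E(s,a)\text{ and some }P\in W_e .
\]
Her choice is \emph{legal} if the following conditions hold.
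\begin{itemize}
\item[(L1)] Every member of $W$ blocks every move at $s$.
\item[(L2)] If $c=2|\Fam|$, then $W_e=W$ for all $e$.
\end{itemize}
Taking $W_e=W$ for all $e$ is always legal. Adam ends the round by choosing an edge $e\in E(s,a)$.

\subsection{Transition function}

The next position is $(s',(W_e,D',V',c'))$, where $s'$ is the target of $e$ and
\[
D'=D\cup\{Q\in\Fam\mid Q\text{ blocks every move }m\text{ with }\Tab(s,a,m)=e\}.
\]
The set $V'$ adds to $V$ the agents whose reachability objective is met, or whose safety objective is violated, at $s'$. We put $c'=c$ if $W_e=W$, and $c'=c+1$ otherwise. Since every agent is a suspect for the prescribed edge,
\begin{equation}\label{eq:WD}
W_e\subseteq D'.
\end{equation}

\subsection{Winning condition}

The \emph{rank} of a label is $c+|D|+|V|$. It increases whenever the label changes. So along every play of $\HH$ the label is eventually constant, and we mark its final components with the subscript $\infty$. Let $\rho$ be the play of $\G$ formed by Adam's edges. Eve wins if both of the following hold.
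\begin{itemize}
\item[(W1)] No member of $W_\infty$ is a subset of $\Los(\rho)$.
\item[(W2)] Either $\rho\in\Obj_0$, or some member of $D_\infty$ is a subset of $\Los(\rho)$.
\end{itemize}

\subsection{Requiring an equilibrium}

For Problem~\ref{pb2} we run the suspect game of~\cite{BBMU15} in parallel with $\HH$. In the resulting game $\HH^+$, labels have two more components $K\subseteq\Env$ and $f\in\{0,1\}$. Eve chooses the initial value of $K$, and initially $f=0$. In every round she also announces a move $m^*$. After Adam chooses $e$, the set $K$ becomes $K\cap\Susp(s,a,m^*,e)$, and $f$ is set to $1$ if $e\ne\Tab(s,a,m^*)$. Eve must satisfy (W1), (W2) and the following condition.
\begin{itemize}
\item[(W3)] $K_\infty\subseteq\Los(\rho)$, with equality if $f_\infty=0$.
\end{itemize}
We add $n-|K|+f$ to the rank. In both games the rank is at most $R=3|\Fam|+2n+2$, and it increases at every change of label.

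\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Problem~\ref{pb1} has a solution if and only if Eve wins $\HH$. Problem~\ref{pb2} has a solution if and only if Eve wins $\HH^+$.
\end{theorem}

Once $\sigma_0$ is fixed, we consider only histories and plays compatible with it. For a history $h$ ending in $s$, we write $E(h)$, $\Tab(h,m)$ and $\Susp(h,m,e)$, where $h$ stands for the pair of arguments $(s,\sigma_0(h))$. Given a profile $\sigma$, Agent~$i$ \emph{can produce} a play $\rho$ from its prefix $h$ if some strategy of hers extends $h$ to $\rho$ when the others follow $\sigma_0$ and $\sigma$. This holds exactly when $i\in\Susp(g,\sigma(g),e)$ for all prefixes $ge$ of $\rho$ with $|g|\ge|h|$.

\begin{definition}
A profile \emph{punishes} $P\subseteq\Env$ at $h$ if every $i\in P$ loses all the plays that she can produce from $h$. If there is such a profile, $P$ is \emph{punishable} at $h$.
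\end{definition}

Subsets of punishable sets are punishable. The next lemma is the characterisation of equilibria in~\cite{BBMU15}, applied to the tree of $\sigma_0$.

\begin{lemma}\label{lem:NE}
Let $\rho$ be a play compatible with $\sigma_0$, and let $L=\Los(\rho)$.
\begin{enumerate}
\item[(a)] If $\rho$ is the outcome of a $0$-NE, then for every prefix $he$ of $\rho$ there is a move $m$ with $\Tab(h,m)=e$ such that $L\cap\Susp(h,m,e')$ is punishable at $he'$ for all $e'\in E(h)$.
\item[(b)] The converse holds, even if punishability is only assumed for $e'\ne e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma$ be the equilibrium and take $m=\sigma(h)$. An agent in $L\cap\Susp(h,m,e')$ can follow $\sigma$ up to $h$, produce $e'$, and then continue as she likes. She loses all such plays, since $\sigma$ is a $0$-NE. So $\sigma$ punishes this set at $he'$.

(b) Let the profile play the given moves along $\rho$. If the play first leaves $\rho$ after $h$, by an edge $e'$, let it switch to a profile that punishes $L\cap\Susp(h,m,e')$ at $he'$. A deviation of $i\in L$ either yields $\rho$, or leaves $\rho$ by an edge for which $i$ is a suspect. In both cases $i$ loses.
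\end{proof}

\subsection{Correctness}

\begin{proposition}\label{prop:sound}
If Eve wins $\HH$, then Problem~\ref{pb1} has a solution.
\end{proposition}

\begin{proof}
Fix a winning strategy for Eve. Her choices are then functions of the edges chosen so far. They define a strategy $\sigma_0$, and families $W(h)$ and $D(h)$ for every history $h$ compatible with $\sigma_0$.

We claim that no $P\in W(h)$ is punishable at $h$. Let $\sigma$ be any profile, and put $h_0=h$ and $P_0=P$. Given $P_k\in W(h_k)$, condition (L1) provides an edge $e_k$ and a set $P_{k+1}\in W(h_ke_k)$ with
\[
P_{k+1}\subseteq P_k\cap\Susp(h_k,\sigma(h_k),e_k).
\]
Put $h_{k+1}=h_ke_k$, and let $\rho=he_0e_1\cdots$. The decreasing sequence $(P_k)$ is eventually constant, and its limit belongs to the family $W_\infty$ of this play. By (W1), the limit contains an agent $i$ who wins $\rho$. She belongs to $P$ and is a suspect at every step after $h$, so she can produce $\rho$ from $h$. Hence $\sigma$ does not punish $P$ at $h$.

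Now suppose that Agent~0 loses the outcome $\rho$ of a $0$-NE. By (W2), some $Q\subseteq\Los(\rho)$ enters $D$ at a prefix $he$ of $\rho$. Then $Q$ blocks the move $m$ that Lemma~\ref{lem:NE}(a) gives for this prefix. So there are $e'$ and $P\in W(he')$ with $P\subseteq\Los(\rho)\cap\Susp(h,m,e')$. This makes $P$ punishable at $he'$, contradicting the claim.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{prop:complete}
If $\sigma_0$ solves Problem~\ref{pb1}, then Eve has a winning strategy in $\HH$ that chooses the actions of Agent~$0$ according to $\sigma_0$.
\end{proposition}

We use an auxiliary zero-sum game $\Gamma(h,P)$, which starts at $(h,P)$. At $(g,Q)$, Punisher chooses a move $m$, Deviator answers with an edge $e\in E(g)$, and the game continues at $(ge,Q\cap\Susp(g,m,e))$. Deviator wins if some agent who stays in the second component forever wins the resulting play of $\G$. A winning strategy for Punisher defines a profile that punishes $P$ at $h$. By determinacy, Deviator wins $\Gamma(h,P)$ whenever $P$ is not punishable at $h$.

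\begin{proof}[Proof of Proposition~\ref{prop:complete}]
By induction on $h$ we define an antichain $W(h)\subseteq\Fam$ and, for each $P\in W(h)$, a winning strategy $\theta_{h,P}$ for Deviator in $\Gamma(h,P)$. We start with $W(s_0)=\emptyset$. Let $U(h)$ be the union of the families $W(g)$ over all prefixes $g$ of $h$, including $h$. For $e\in E(h)$, put
\begin{align*}
\Old(he)&=\{P\cap\Susp(h,m,e)\mid P\in W(h),\ \theta_{h,P}\text{ answers the first move $m$ with }e\},\\
\New(he)&=\{Q\in\Fam\mid Q\text{ is not punishable at $he$, and no subset of $Q$ is in }U(h)\}.
\end{align*}
Let $W(he)$ consist of the inclusion-minimal members of $\Old(he)\cup\New(he)$. If $Q\in W(he)$ belongs to $\Old(he)$, fix one witness $(P,m)$, and let $\theta_{he,Q}$ be the continuation of $\theta_{h,P}$ after $m$ and $e$. Otherwise let $\theta_{he,Q}$ be any winning strategy. After $h$, Eve chooses the action $\sigma_0(h)$ and the families $W_e=W(he)$.

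\smallskip\noindent\emph{Condition (L1).} Let $P\in W(h)$, let $m$ be a move, and let $e$ be the answer of $\theta_{h,P}$. Then $P\cap\Susp(h,m,e)$ belongs to $\Old(he)$, so it has a subset in $W(he)$. Thus $P$ blocks $m$.

\smallskip\noindent\emph{Condition (L2).} We show by induction that
\begin{equation}\label{eq:inv}
\text{no member of $U(h)$ is a proper subset of a member of $W(h)$.}
\end{equation}
Assume this for $h$. Let $Q\in W(he)$ and $Q'\in U(h)$ with $Q'\subseteq Q$. Then $Q\notin\New(he)$, so $Q\in\Old(he)$. Every witness $(P,m)$ for $Q$ satisfies $Q'\subseteq Q\subseteq P$, and \eqref{eq:inv} gives
\begin{equation}\label{eq:same}
Q'=Q=P.
\end{equation}
As $W(he)$ is an antichain, \eqref{eq:inv} follows for $he$. Taking $Q'=Q$ also shows that $W(he)\cap U(h)\subseteq W(h)$. So a set that has left $W$ never returns. Hence $W$ changes at most $2|\Fam|$ times along any history, which gives (L2).

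\smallskip\noindent\emph{Condition (W1).} Let $\rho$ be compatible with $\sigma_0$, and let $Q\in W_\infty$. Choose a prefix $h$ from which $Q$ is always in $W$. By \eqref{eq:same}, at each later step $Q$ belongs to $\Old$ and its chosen witness has the form $(Q,m)$. These moves $m$ and the edges of $\rho$ form a play of $\Gamma(h,Q)$ that follows $\theta_{h,Q}$. Deviator wins it, so some member of $Q$ wins $\rho$.

\smallskip\noindent\emph{Condition (W2).} Suppose that $\rho\notin\Obj_0$, and let $L=\Los(\rho)$. Then $\rho$ is not the outcome of a $0$-NE. By Lemma~\ref{lem:NE}(b), it has a prefix $he$ with the following property. For every move $m$ with $\Tab(h,m)=e$, there is an edge $e_m\ne e$ such that
\[
Q_m=L\cap\Susp(h,m,e_m)
\]
is not punishable at $he_m$. Each $Q_m$ is in $\Fam$, because $e_m\neq e$.

If some subset of $L$ is in $U(h)$, then it is in $D_\infty$ by \eqref{eq:WD}, and we are done. Otherwise each $Q_m$ belongs to $\New(he_m)$, so it has a subset in $W(he_m)$. Therefore $Q=\bigcup_mQ_m$ blocks every move $m$ with $\Tab(h,m)=e$. Moreover $Q\in\Fam$. Indeed, with visible actions there is only one such move, and in general $Q\subseteq\Active(s)$ for the last state $s$ of $h$. So $Q\in D_\infty$ and $Q\subseteq L$.
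\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Propositions~\ref{prop:sound} and~\ref{prop:complete}. A strategy for Eve in $\HH^+$ consists of a strategy in $\HH$, which defines $\sigma_0$, of an initial value $L$ for $K$, and of a profile $\sigma$ formed by the announced moves. The outcome of $(\sigma_0,\sigma)$ is the only play with $f_\infty=0$, and it has $K_\infty=L$. For any play, $K_\infty$ is the set of members of $L$ who can produce it from $s_0$. So (W3) holds on all plays exactly when $\sigma$ is a $0$-NE for $\sigma_0$ whose set of losers is $L$. The second statement follows from the same two propositions.
\end{proof}

\section{Computational Complexity}\label{sec:comp}

The upper bounds below apply to $\HH$ and $\HH^+$ alike, and we write $\HH$ for either. The winner of a play of $\HH$ depends only on its final label $\lambda$ and on the set $S$ of states visited infinitely often. Let $\F_\lambda$ be the family of sets $S$ for which Eve wins. Membership in $\F_\lambda$ can be decided in polynomial time. This description defines a prefix-independent winning condition from every position.

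\subsection{Polynomial space}

There are exponentially many labels, and Eve has exponentially many choices in each round. But only $|\St|$ positions share a given label. We solve the game one label at a time, by a form of the recursion of McNaughton and Zielonka~\cite{McN93,Zie98} that stores only sets of states.

Fix a label $\lambda$. A round from $(s,\lambda)$ ends either in $\St\times\{\lambda\}$ or in an \emph{exit}, that is, a position of larger rank. An exit is \emph{good} if Eve wins $\HH$ from it. For $X\subseteq\St$, let $\Pre(X)$ be the set of states $s$ such that Eve has a legal choice at $(s,\lambda)$ for which every edge leads to a good exit or to $X\times\{\lambda\}$.

For disjoint $S,T\subseteq\St$, the game $\HH(S,T)$ starts in $S\times\{\lambda\}$ and stops as soon as a round ends outside this set. Eve wins a stopped play if it ends in a good exit or in $T\times\{\lambda\}$. Infinite plays are judged by $\F_\lambda$. Let $\Win_\lambda(S,T)\subseteq S$ be the set of states from which she wins. It is monotone in $T$, and $\Win_\lambda(\emptyset,T)=\emptyset$. By prefix independence, Eve wins $\HH$ from $(s,\lambda)$ if and only if $s\in\Win_\lambda(\St,\emptyset)$.

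\begin{lemma}\label{lem:rec}
Let $S\neq\emptyset$. For $v\in S$ and $X\subseteq S$, put
\[
Y_v(X)=\{v\}\cap\Pre(X\cup T),\qquad
F_v(X)=Y_v(X)\cup\Win_\lambda\bigl(S\setminus\{v\},\,T\cup Y_v(X)\bigr).
\]
If $S\in\F_\lambda$, then $\Win_\lambda(S,T)$ is the greatest fixed point of $X\mapsto\bigcap_{v\in S}F_v(X)$. Otherwise it is the least fixed point of $X\mapsto\bigcup_{v\in S}F_v(X)$.
\end{lemma}

\begin{proof}
The maps $F_v$ are monotone. Assume first that $S\in\F_\lambda$.

Suppose that $X\subseteq F_v(X)$ for all $v$. From $X$, Eve plays in phases, cycling through the states $v\in S$. The phase for $v$ starts at some $u\in X$. If $u\ne v$, she follows a winning strategy of $\HH(S\setminus\{v\},T\cup Y_v(X))$. She then wins $\HH(S,T)$ unless the play reaches $v$. If it does, or if $u=v$, then $v\in Y_v(X)$. So she can end the phase with a round that either wins at once or leads to $X$. If infinitely many phases are completed, the set of states visited infinitely often is $S$, and she wins. Hence $X\subseteq\Win_\lambda(S,T)$.

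Conversely, let $X=\Win_\lambda(S,T)$. A winning strategy never leads to a state of $S\setminus X$ before the game stops. Hence $X\subseteq\Pre(X\cup T)$, and $v\in Y_v(X)$ whenever $v\in X$. It follows that a winning strategy from $u\in X\setminus\{v\}$ also wins $\HH(S\setminus\{v\},T\cup Y_v(X))$. So $X\subseteq F_v(X)$ for all $v$, which proves the first statement.

If $S\notin\F_\lambda$, the same argument applies to Adam. His target set is $\St\setminus(S\cup T)$, and his predecessor operator is $Z\mapsto\St\setminus\Pre(\St\setminus Z)$. By determinacy, his map for $v$ sends $S\setminus X$ to $S\setminus F_v(X)$. Taking complements gives the second statement.
\end{proof}

\begin{proposition}\label{prop:pspace}
For explicit games, Problems~\ref{pb1} and~\ref{pb2} are in \PS{} for all the objectives considered.
\end{proposition}

\begin{proof}
We compute $\Win_\lambda(S,T)$ recursively, by iterating the appropriate map of Lemma~\ref{lem:rec}. To test whether $v\in\Pre(X\cup T)$, we enumerate Eve's choices at $(v,\lambda)$. Each has polynomial size, and its legality and successors can be computed in polynomial time from the table. To decide whether an exit $(s',\lambda')$ is good, we compute $\Win_{\lambda'}(\St,\emptyset)$.

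A call stores a label, a constant number of sets of states, one choice of Eve and a constant number of loop indices. Each recursive call either keeps $\lambda$ and decreases $|S|$, or increases the rank. So the depth is at most $(R+1)(|\St|+1)$, and the total space is polynomial. For $\HH^+$ we try every initial value of $K$. We conclude by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Few agents and succinct games}

\begin{proposition}\label{prop:np}
Both problems are in NP for explicit games with simple objectives and fixed $n$. They are in \NET{} for succinct games, for all the objectives considered.
\end{proposition}

\begin{proof}
Colour the states with $\kappa$ colours so that the winners of a play $\rho$ depend only on $V(\rho)$ and on the colours seen infinitely often. Take the product of $\HH$ with the LAR automaton, and compute priorities from $\F_\lambda$ for the current label $\lambda$. Since labels stabilise, this parity game is equivalent to $\HH$. If there are $\Lambda$ labels, Eve has $M=|\St|\cdot\Lambda\cdot\kappa\cdot\kappa!$ positions. We guess one choice for each of them and check that this positional strategy is legal and winning. This takes time polynomial in $M$ and in the size of the game with its table written out.

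For simple objectives, colour a state by the set of agents whose set $T$ contains it. If $n$ is fixed, then $\kappa$ and $\Lambda$ are bounded. For succinct games take $\kappa=|\St|$. Here $|\Fam|=n+1$, so $\Lambda=2^{O(n)}$, and both $M$ and the table have at most exponential size.
\end{proof}

\begin{proposition}\label{prop:one}
For explicit games with $n=1$, the two problems coincide. They are in \PT{} for simple objectives and in NP for parity objectives.
\end{proposition}

\begin{proof}
Agent~1 can produce every play compatible with $\sigma_0$. So the outcomes of $0$-NE are the compatible plays in $\Obj_1$ if there are any, and all compatible plays otherwise. In particular a $0$-NE exists. Put $\Omega=\Obj_0\cup\overline{\Obj_1}$. Then $\sigma_0$ is a solution if and only if
\begin{itemize}
\item[(A)] all compatible plays are in $\Obj_0$, or
\item[(B)] all compatible plays are in $\Omega$, and at least one is in $\Obj_1$.
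\end{itemize}
Storing $V(h)$ in the state turns reachability and safety into B\"uchi objectives. So both objectives are parity objectives, with two priorities each in the simple case.

Consider the zero-sum game in which Agent~0 chooses $a$ and her opponent chooses an edge of $E(s,a)$. Case (A) asks whether she wins it for $\Obj_0$. A strategy as in (B) exists if and only if there are a set $Z$ of states from which she wins for $\Omega$, and a play $\rho\in\Obj_0\cap\Obj_1$, such that each edge of $\rho$ lies in a set $E(s,a)$ whose edges all end in $Z$. Indeed, given $\sigma_0$ we can take her whole winning region for $Z$. Conversely, she can follow $\rho$ and switch to a winning strategy when the play leaves it.

Given $Z$, the existence of $\rho$ can be decided in polynomial time. For each pair of even candidates for the least priorities, we look for a reachable strongly connected set that contains both and no smaller priority. For simple objectives, the winning regions can be computed in polynomial time, as four colours suffice. For parity objectives, $\Obj_0$ and $\Omega$ are Rabin conditions, so we can guess $Z$ and positional strategies and check them.
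\end{proof}

\subsection{Lower bounds for parity objectives}

Zero-sum games whose objective is the union of a Rabin and a Streett condition are \PS-hard~\cite{ALM03}. We need hardness for a combination of only three parity conditions. We use a game on clauses and literals, in the spirit of Hunter and Dawar~\cite{HD05}. The treatment of existential variables follows the NP-hardness proof for the union of two parity conditions in~\cite{CHP07}.

Let $\psi=Q_1x_1\cdots Q_kx_k\,\varphi$ be a quantified Boolean formula, where $\varphi$ is a nonempty conjunction of nonempty clauses. In the arena $\mathcal A_\psi$, Refuter moves from the initial vertex $r$ to a clause, Prover moves to a literal of that clause, and the play returns to $r$. We define three priority functions $\alpha,\beta,\gamma$. They have value $4k+4$ at $r$ and at the clauses. At a literal of $x_j$ their value is $4j$ plus the following offset.
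\[
\begin{array}{l|cc|cc|cc}
 &\alpha(x_j)&\alpha(\neg x_j)&\beta(x_j)&\beta(\neg x_j)&\gamma(x_j)&\gamma(\neg x_j)\\\hline
Q_j=\exists&0&0&2&1&1&2\\
Q_j=\forall&0&1&1&0&1&1
\end{array}
\]
Let $\Omega_\alpha,\Omega_\beta,\Omega_\gamma$ be the corresponding parity conditions. Prover's objective is
\[
\Phi=\Omega_\alpha\cap(\Omega_\beta\cup\Omega_\gamma).
\]

\begin{lemma}\label{lem:qbf}
Prover wins $\mathcal A_\psi$ if $\psi$ is true, and Refuter wins if $\psi$ is false.
\end{lemma}

\begin{proof}
The \emph{leading variable} of a play is the variable $x_j$ of least index that has a literal visited infinitely often. Its literals determine the least recurring value of each priority function. The table gives the following.
\begin{itemize}
\item If $x_j$ is existential, the play is in $\Phi$ if and only if exactly one literal of $x_j$ recurs.
\item If $x_j$ is universal, the play is in $\Phi$ if and only if both literals of $x_j$ recur.
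\end{itemize}

Suppose that $\psi$ is true. Fix functions that give each existential variable a value, depending on the earlier universal variables, so that $\varphi$ always holds. Prover stores values for the universal variables and derives the others by these functions. In each round she picks a true literal of the chosen clause. If its variable is universal, she then flips the stored value of that variable. If the leading variable is universal, its two literals alternate. If it is existential, the earlier universal variables are eventually constant, so it is eventually constant too, and only one of its literals recurs. Prover wins in both cases.

Suppose that $\psi$ is false. Fix functions that give each universal variable a value, depending on the earlier existential variables, so that $\varphi$ always fails. Refuter stores values for the existential variables, derives the others, and always picks a false clause. So Prover picks a false literal. If its variable is existential, Refuter then flips it. Now the literals of an existential leading variable alternate, and a universal leading variable is eventually constant. Refuter wins in both cases.
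\end{proof}

\begin{proposition}\label{prop:parity}
Both problems are \PS-hard for turn-based games with parity objectives and $n=2$.
\end{proposition}

\begin{proof}
At $s_0$, Agent~2 chooses between $T_{\{0,1,2\}}$ and $s_1$. At $s_1$, Agent~1 chooses between $T_{\{2\}}$ and the vertex $r$ of $\mathcal A_\psi$. In the arena, Agent~0 is Prover and Agent~2 is Refuter. There, Agents~0, 1 and~2 have the priority functions $\beta$, $\alpha$ and $\gamma+1$ respectively.

Suppose that $\psi$ is true, and let $\sigma_0$ be a winning strategy for Prover. If the outcome of a profile ends in $T_{\{2\}}$, then Agent~1 loses, and she would win by moving to $r$. If the outcome enters the arena and Agent~0 loses it, then it is in $\Omega_\gamma$. So Agent~2 loses, and she would win by moving to $T_{\{0,1,2\}}$. Hence $\sigma_0$ is a solution.

Suppose that $\psi$ is false, and let $\sigma_0$ be arbitrary. Let Agent~2 move to $s_1$ and follow a winning strategy for Refuter. If Agent~1 has a winning response, the outcome enters the arena and lies in $\Omega_\alpha\setminus(\Omega_\beta\cup\Omega_\gamma)$. Agents~1 and~2 both win, so this is a $0$-NE, and Agent~0 loses. If Agent~1 has no winning response, let her move to $T_{\{2\}}$. This too is a $0$-NE that Agent~0 loses.
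\end{proof}

\begin{remark}
Give the role of Refuter to an Agent~3 who wins all plays. The proof is unchanged. Moreover, the equilibria in its last paragraph become subgame perfect, because Agents~1 and~2 each make a single, optimal choice. So the variant of the NCRSP for subgame perfect equilibria is \PS-hard for parity objectives and $n=3$. For a fixed number of agents, it was known to be NP-hard and coNP-hard~\cite{BRRV24}.
\end{remark}

The next bounds appear in~\cite{CFGR16} for a fixed number of agents. We derive them from Lemma~\ref{lem:qbf} to confirm that $n=1$ suffices.

\begin{proposition}\label{prop:onehard}
For turn-based games with $n=1$, both problems are NP-hard for parity objectives, and \PS-hard for Rabin and for Streett objectives.
\end{proposition}

\begin{proof}
Agent~1 first chooses between $T_{\{0,1\}}$ and $\mathcal A_\psi$, where the two agents take opposite roles. By (A) and (B) above, a solution exists if and only if Agent~0 can enforce $\Obj_0\cup\overline{\Obj_1}$ in the arena.

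If all quantifiers are existential, then $\Phi=\Omega_\beta\cup\Omega_\gamma$. Making Agent~0 Prover, with $\Obj_0=\Omega_\beta$ and $\Obj_1=\overline{\Omega_\gamma}$, gives a reduction from SAT. For general $\psi$, make Agent~0 Refuter. Take either the Rabin objectives $\Obj_0=\overline{\Omega_\alpha}$ and $\Obj_1=\Omega_\beta\cup\Omega_\gamma$, or the Streett objectives $\Obj_0=\overline{\Omega_\beta}\cap\overline{\Omega_\gamma}$ and $\Obj_1=\Omega_\alpha$. In both cases $\Obj_0\cup\overline{\Obj_1}=\overline\Phi$.
\end{proof}

\subsection{Lower bounds for simple objectives}

In one concurrent round, the same edge can be a deviation for different agents from different moves. Agent~0 may have to choose which of them to reward, and these choices can encode satisfiability.

\begin{proposition}\label{prop:sat}
Let $n=2$. For each class of simple objectives, both problems are NP-hard for explicit games and \NET-hard for succinct games. This holds with seven states, visible actions, and action sets that do not depend on the state.
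\end{proposition}

\begin{proof}
Let $\varphi$ be a 3-CNF formula, and let $\ell_{C,j}$ be the $j$-th literal of the clause $C$. The actions of Agent~1 are the literals, the clauses, $\bot$ and $\top$. Those of Agent~2 are the variables, the pairs $(C,j)$, $\bot$ and $\top$. We single out two kinds of moves, where $x$ ranges over the variables:
\begin{align*}
\text{\emph{free} moves:}&\quad (x,x),\quad(\neg x,x),\quad(C,(C,j));\\
\text{\emph{bad} moves:}&\quad (\bot,x),\quad(C,\bot),\quad(\ell_{C,j},(C,j)).
\end{align*}
At $s_0$, the action of Agent~0 is irrelevant. Free moves lead to a state $u$, bad moves to $T_\emptyset$, the move $(\top,\top)$ to $T_{\{0,1,2\}}$, and all other moves to $T_{\{0\}}$. At $u$, Agent~0 alone chooses between $T_{\{0,1\}}$ and $T_{\{0,2\}}$. All plays end in a sink, so the objectives can be written in each of the four classes. The move $(\top,\top)$ always gives a $0$-NE, so the two problems coincide.

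A strategy $\sigma_0$ chooses a sink for each free move $(p,q)$. We say that this move \emph{marks} the action $p$ of Agent~1 if the sink is $T_{\{0,2\}}$, and marks the action $q$ of Agent~2 if the sink is $T_{\{0,1\}}$. Agent~0 loses exactly after the bad moves. From a bad move $(p,q)$, Agent~2 has a profitable deviation if and only if $p$ is marked, and Agent~1 has one if and only if $q$ is marked. So $\sigma_0$ is a solution if and only if every bad move has a marked component.

Let $\sigma_0$ be a solution. The actions $\bot$ are never marked, so all variables and all clauses are marked. One of the two free moves containing the variable $x$ marks that variable, so at most one literal of $x$ is marked. Each clause $C$ is marked by some move $(C,(C,j))$. This is the only free move containing $(C,j)$, so $(C,j)$ is unmarked, and $\ell_{C,j}$ must be marked. Thus the marked literals are consistent and satisfy $\varphi$.

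Conversely, take a satisfying assignment. Let the free move $(\ell,x)$ mark $\ell$ if $\ell$ is true, and $x$ otherwise. Let $(C,(C,j))$ mark $C$ if $\ell_{C,j}$ is true, and $(C,j)$ otherwise. Then every bad move has a marked component.

For succinct games we start from \textsc{Succinct 3SAT}, where clauses and variables are indexed by bit strings and a circuit computes $\ell_{C,j}$ from $(C,j)$. This problem is \NET-complete~\cite{Pap94}. We encode actions by bit strings, and send moves containing an unused string to $T_{\{0\}}$. A circuit for the table above can be built in polynomial time.
\end{proof}

For explicit games the same proof works with hidden actions, if each free move has its own copy of $u$. We can now state the full result.

\begin{theorem}\label{thm:complexity}
Problems~\ref{pb1} and~\ref{pb2} have the complexities given in Table~\ref{tab}. In particular, for explicit concurrent games with parity, Rabin, Streett or Muller objectives they are \PS-complete, both when $n$ is part of the input and for every fixed $n\ge2$. The entries for explicit games hold with visible actions and with hidden actions.
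\end{theorem}

\begin{proof}
The upper bounds are Propositions~\ref{prop:pspace}, \ref{prop:np} and~\ref{prop:one}. For each class of simple objectives, with $n$ in the input, \PS-hardness holds already for turn-based games~\cite{CFGR16}. The other lower bounds follow from Propositions~\ref{prop:parity}, \ref{prop:onehard} and~\ref{prop:sat}. Here we use that agents with a single action can be added freely, that B\"uchi objectives are parity objectives, and that there are polynomial translations from parity to Rabin and to Streett objectives, and from these to Muller objectives.
\end{proof}

\section{Conclusions}

For explicit games with arbitrarily many agents, the NCRSP is \PS-complete for every class of objectives from reachability to Muller. Neither hiding the actions nor requiring an equilibrium changes this. Concurrency does have a cost when the number of agents is fixed: simple objectives are then solvable in polynomial time on turn-based games~\cite{CFGR16}, but are NP-complete on concurrent ones for $n\ge2$.

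This cost comes from large action sets. If both the number of agents and the number of actions are bounded, Eve has boundedly many choices in each round. For simple objectives, the parity game of Proposition~\ref{prop:np} then has linear size and boundedly many priorities, so the \PT{} bound of~\cite{COT18} holds in that case.

We have not settled the variant for subgame perfect equilibria. For turn-based parity games with a fixed number $n\ge3$ of environment agents, it now lies between \PS-hardness and the \ET{} bound of~\cite{BRRV24}.

\end{document}
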